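\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\lc}{\mathsf{L}}
\newcommand{\rc}{\mathsf{R}}
\newcommand{\tw}{\mathsf{T}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}

\title[A ribbon decomposition]{A ribbon decomposition for the rank-selected homology of the partition lattice}
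\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decompose every rank-selected homology representation of the partition lattice into an explicit direct sum of modules induced from iterated wreath products of ribbon Specht modules. The formula has no cancellation, and it gives an answer to a question raised by Richard Stanley in 1982. A second formula expands the same characters in fundamental quasisymmetric functions, with one term for each homology facet of a standard shelling. It yields a permutation model for Stanley's refinement of the Euler numbers by the multiplicities of the trivial representation. We give sharp bounds for when these multiplicities must vanish and when they must be positive, and we prove that deciding their positivity is NP-complete, even in the stable range.
\end{abstract}

\maketitle

\section{Introduction}

The symmetric group $\fS_n$ acts on the lattice $\Pi_n$ of set partitions of $[n]=\{1,\dots,n\}$. For each $S\subseteq[n-2]$, the partitions with rank in $S$ form a subposet whose homology lies in a single degree. We write $\beta_S(\Pi_n)$ for the resulting $\fS_n$-module, and $b_S(n)$ for the multiplicity of the trivial representation in it.

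Stanley \cite{St82} introduced these modules. He asked for a description of $\beta_S(\Pi_n)$, and he raised the question of determining the numbers $b_S(n)$, whose sum over $S$ he showed to be the Euler number $E_{n-1}$. See \cite[Section 2]{Su16} for an account of both problems. For the Boolean lattice the corresponding module is a single Specht module of ribbon shape \cite{So,St82}. For $\Pi_n$, Hersh and Sundaram \cite{HS} recently proved that $\beta_S(\Pi_n)$ stabilizes sharply at $n=4\max S-|S|+1$. They singled out as an obstacle the lack of any known decomposition into Specht modules of ribbon or other type.

This paper contains three results on Stanley's problems.

\begin{enumerate}
\item For every $n$ and $S$ we prove that
\[
\beta_S(\Pi_n)\cong\bigoplus_{(\tau,\sigma):\ \Des(\tau,\sigma)=S}\cS^\tau .
\]
The sum is over \emph{standard ribbon trees}, which are certain signed binary trees $\tau$ with an increasing labeling $\sigma$. The module $\cS^\tau$ is built from ribbon Specht modules by wreath products and induction, as prescribed by $\tau$. This is Theorem~\ref{thm:ribbon}. For fixed $S$, one finite list of trees gives the decomposition for all $n\ge2\max S+2$ (Corollary~\ref{cor:stable}).

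\item To each maximal chain $C$ of $\Pi_n$, with its usual label sequence $\lambda(C)$, we attach a permutation $\mu(C)\in\fS_n$ such that
\[
\ch\beta_S(\Pi_n)=\sum_{C:\ \Des\lambda(C)=S}F_{n,\Des\mu(C)} .
\]
This is Theorem~\ref{thm:F}. It gives a positive rule for the multiplicity of every hook. It also describes combinatorially the two refinements of the Euler numbers in \cite[Question 2.6]{Su16}.

\item Let $S\neq\emptyset$, and let $i\geq0$ be maximal with $[i]\subseteq S$. We show that $b_S(n)=0$ if $\max S\le2i$, and that $b_S(n)>0$ if $\binom{i+2}2\le\max S\le n-i-1$. These bounds are sharp. In between, deciding whether $b_S(n)>0$ is NP-complete, already for $\max S=2i+1$ and $n=4\max S$. So unless $\mathrm P=\mathrm{NP}$, no efficiently checkable criterion settles the vanishing problem in general. See Theorems~\ref{thm:boundary}, \ref{thm:positive} and~\ref{thm:NP}.
\end{enumerate}

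For $S=[n-2]$, Stanley \cite{St82} identified $\beta_S(\Pi_n)$ as a sign twist of a module induced from a cyclic group, namely the Lie representation. In this case (2) reduces to a formula of Gessel and Reutenauer \cite{GR}. For general $S$, the best previous description is Sundaram's plethystic recurrence \cite[Theorem 2.13]{Su94}, which requires a subtraction at each step. Hersh \cite{He} found an intricate partitioning of the quotient of the order complex of $\Pi_n$ by $\fS_n$, and Hanlon and Hersh \cite{HH} extended it to Young subgroups. These partitionings express dimensions of spaces of invariants as numbers of facets, one Young subgroup at a time, and they are the closest precursors of (2).

Several families of sets with $b_S(n)=0$ appear in \cite{Ha,Su94,HH}. Hanlon and Hersh proved Sundaram's conjecture that $b_S(n)>0$ when $1\notin S$, which is the case $i=0$ of our positivity bound, and they proved positivity whenever $|S|\ge2i$. They also gave a necessary condition and a sufficient condition in terms of the existence of certain chains, leaving the cases between the two open.

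We do not give a positive rule for the multiplicity of every irreducible. Result (1) reduces that problem to products and plethysms of ribbon Schur functions, and Proposition~\ref{prop:plethysm} shows that plethysm coefficients cannot be avoided, even when $|S|=1$.

\begin{ex}\label{ex:five}
Write $r_{(d_1,\dots,d_l)}$ for the ribbon Schur function with row lengths $d_1,\dots,d_l$. For $n=5$, result (1) reads as follows, with one term for each tree.
\[
\begin{array}{c|l|c}
S&\ch\beta_S(\Pi_5)&\dim\\ \hline
\emptyset&r_{(5)}&1\\
\{1\}&r_{(2,3)}&9\\
\{2\}&r_{(3,2)}+r_{(2)}[r_{(2)}]\,r_{(1)}&24\\
\{3\}&r_{(4,1)}+r_{(3)}r_{(2)}&14\\
\{1,2\}&r_{(2,1,2)}+r_{(1,1)}[r_{(2)}]\,r_{(1)}&26\\
\{1,3\}&r_{(2,2,1)}+r_{(3)}r_{(2)}+r_{(2,1)}r_{(2)}&46\\
\{2,3\}&r_{(3,1,1)}+r_{(3)}r_{(2)}+r_{(2,1)}r_{(2)}&36\\
\{1,2,3\}&r_{(2,1,1,1)}+r_{(2,1)}r_{(2)}&24
\end{array}
\]
\end{ex}

The proofs of (1) and (2) treat all rank sets at once. We encode a chain with colored points as a word, and standardize the word by sorting its suffixes. The encoding is chosen so that being the preferred representative of an $\fS_n$-orbit depends only on the order of the suffixes. The orbits then group into fundamental quasisymmetric functions, which removes the inclusion-exclusion from the definition of $\beta_S$.

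Section~\ref{sec:background} collects background, and Section~\ref{sec:std} proves the standardization lemma. Result (2) comes first, in Section~\ref{sec:F}, because it shows the method in a simpler setting. Section~\ref{sec:ribbon} proves (1), and Section~\ref{sec:trivial} proves (3). Section~\ref{sec:plethysm} concerns arbitrary irreducibles.

The following conventions hold throughout.
\begin{enumerate}
\item Representations and reduced homology are taken over $\CC$, and $n\ge2$.
\item A partition in $\Pi_n$ with $b$ blocks has rank $n-b$.
\item Words and tuples are compared lexicographically. The descent set of $w_1\cdots w_k$ is $\Des w=\{j:w_j>w_{j+1}\}$.
\item $\NN=\{0,1,2,\dots\}$, and $|v|$ is the sum of the entries of $v\in\NN^p$.
\end{enumerate}

\section{Terminology and background}\label{sec:background}

\subsection{Background on rank-selected homology}

Let $\alpha_S(\Pi_n)$ be the permutation module on the chains of $\Pi_n$ with rank set $S$. The module $\beta_S(\Pi_n)$ is the subspace of cycles in $\alpha_S(\Pi_n)$. Since $\Pi_n$ is Cohen--Macaulay, \cite[Section 1]{St82} gives
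\begin{equation}\label{eq:alphabeta}
\alpha_S=\sum_{T\subseteq S}\beta_T,\qquad \beta_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\alpha_T .
\end{equation}
The same identities hold for each interval of $\Pi_n$, under the action of its stabilizer. We will use the following known result.

\begin{thm}[\cite{Ha}, {\cite[Proposition 7.8]{St82}}]\label{thm:Hanlon}
If $1\le k\le n-2$, then $b_{[k]}(n)=0$.
\end{thm}

\subsection{Background on symmetric and quasisymmetric functions}

We follow \cite[Chapter 7]{EC2} for the symmetric functions $h_k$, $e_k$, $s_\nu$, the involution $\omega$, the Frobenius characteristic $\ch$, and plethysm. The irreducible module indexed by $\nu$ is $\cS^\nu$. For $D\subseteq[k-1]$, the fundamental quasisymmetric function is
\[
F_{k,D}(x)=\sum_{\substack{a_1\le\dots\le a_k\\ a_j<a_{j+1}\text{ for }j\in D}}x_{a_1}\cdots x_{a_k}=\sum_{E\supseteq D}M_{k,E}(x),
\]
where $M_{k,E}$ collects the terms with strict inequalities exactly at $E$. For fixed $k$, the $F_{k,D}$ are linearly independent. The coefficient of $F_{k,D}$ in $s_\nu$ is the number of standard tableaux of shape $\nu$ with descent set $D$.

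The \emph{ribbon Schur function} $r_{k,D}$ is the generating function for words of length $k$ with descent set $D$. We also denote it by $r_d$, where $d=(d_1,\dots,d_l)$ is the composition of $k$ whose proper partial sums form $D$. It is the characteristic of the ribbon Specht module $\cS^{k,D}$ with row lengths $d_1,\dots,d_l$. We have $\omega r_{k,D}=r_{k,[k-1]\setminus D}$, and
\begin{gather}
r_d=\sum_{d'\text{ coarsens }d}(-1)^{\ell(d)-\ell(d')}h_{d'},\label{eq:ribbonh}\\
r_{(d_1,\dots,d_l)}\,r_{(a_1,\dots,a_p)}=r_{(d_1,\dots,d_l,a_1,\dots,a_p)}+r_{(d_1,\dots,d_l+a_1,\dots,a_p)} .\label{eq:ribbonproduct}
\end{gather}

If a symmetric function $g$ is a sum of monomials indexed by a totally ordered set $Y$, then $r_{k,D}[g]$ is the generating function for words in $Y^k$ with descent set $D$. For an $\fS_k$-module $V$ and an $\fS_m$-module $W$, we write $V[W]$ for the associated module of the wreath product $\fS_k[\fS_m]$. Its induction to $\fS_{km}$ has characteristic $\ch V[\ch W]$.

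\subsection{Background on chains and leveled trees}

A \emph{leveled tree} is a rooted tree in which every internal vertex has at least two children and carries a positive integer, its level. Levels increase strictly toward the root. Children are not ordered. The tree is \emph{colored} if each leaf also carries a positive integer, its color. For a colored leveled tree $U$, let $x^U$ have one factor $x_a$ for each leaf of color $a$. Let $t^U$ have one factor $t_s^{k-1}$ for each vertex of level $s$ with $k$ children.

A chain $\hat0=y_0<y_1<\dots<y_{l+1}=\hat1$ in $\Pi_n$ determines a leveled tree with leaf set $[n]$. Its vertices are the blocks that occur in the chain, ordered by inclusion, and a block first occurring in $y_j$ with $j\geq1$ has level $j$. This is a bijection onto the leveled trees with leaf set $[n]$ whose set of levels is $[l+1]$. The exponent of $t_j$ is $\rank y_j-\rank y_{j-1}$.

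\begin{lem}\label{lem:master}
We have
\[
\sum_{S\subseteq[n-2]}\ch\beta_S(\Pi_n)(x)\,F_{n-1,S}(t)=\sum_Ux^Ut^U,
\]
where $U$ ranges over the isomorphism classes of colored leveled trees with $n$ leaves.
\end{lem}

\begin{proof}
By \eqref{eq:alphabeta}, the left side equals $\sum_S\ch\alpha_S(\Pi_n)(x)M_{n-1,S}(t)$. Fix a monomial of $M_{n-1,S}(t)$. After renumbering levels, the leveled trees with leaf set $[n]$ and this $t$-weight are the chains with rank set $S$. The characteristic of the permutation module on an $\fS_n$-set $X$ is the generating function for $\fS_n$-orbits of pairs consisting of an element of $X$ and a coloring of $[n]$. Here these orbits are the isomorphism classes of colored leveled trees with the given $t$-weight.
\end{proof}

\section{Generalities regarding standardization}\label{sec:std}

The idea of breaking ties between equal letters by reading what follows them comes from Gessel and Reutenauer \cite{GR}. Loehr and Warrington \cite{LW} used a related standardization for plethysm, and for ordinary words the lemma below is the known characterization of suffix arrays \cite{KTV}. We need a version in which some letters are held fixed.

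\begin{defn}\label{def:template}
A \emph{template} is a finite word made of $N$ blanks and some \emph{fixed letters} from a totally ordered set. It ends with the largest fixed letter $\infty$, which occurs nowhere else. A \emph{filling} $f$ puts a letter from another totally ordered set in each blank. These letters are regarded as smaller than all fixed letters.

For a blank $v$, let $Z_f(v)=f(v)\,Y_f(v)$ be the suffix of the filled word that starts at $v$. No suffix is a prefix of another. The \emph{standardization} $\std(f)$ fills the blanks with $1,\dots,N$ in increasing order of the suffixes $Z_f(v)$.

For a bijective filling $\sigma$ with $1,\dots,N$, put $v_j=\sigma^{-1}(j)$ and
\[
\Des(\sigma)=\{j\in[N-1]:Y_\sigma(v_j)>Y_\sigma(v_{j+1})\}.
\]
\end{defn}

Note that $f$ and $\std(f)$ put the suffixes starting at blanks in the same order.

\begin{lem}\label{lem:std}
Let $\sigma$ be a bijective filling, and let $v_j=\sigma^{-1}(j)$. Then $\std(f)=\sigma$ if and only if $f(v_1)\le\dots\le f(v_N)$, with $f(v_j)<f(v_{j+1})$ for all $j\in\Des(\sigma)$.
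\end{lem}

\begin{proof}
Let $v\ne w$ be blanks, and consider the maximal strings of fixed letters that follow them. If these strings differ, then the template alone decides the comparison of $Y_f(v)$ with $Y_f(w)$. If they agree, then they are followed by blanks $v^+$ and $w^+$, and the comparison is that of $Z_f(v^+)$ with $Z_f(w^+)$.

Suppose $\std(f)=\sigma$. Then $f$ and $\sigma$ order the words $Z(v)$ in the same way, and hence also the words $Y(v)$. The stated inequalities now follow from $Z_f(v_j)<Z_f(v_{j+1})$.

Conversely, assume the inequalities. We show that $\sigma(v)<\sigma(w)$ implies $Z_f(v)<Z_f(w)$, by induction on the total length of the two suffixes. This is clear if $f(v)<f(w)$. Otherwise $f(v)=f(w)$, so no $j$ with $\sigma(v)\le j<\sigma(w)$ is a descent, and therefore $Y_\sigma(v)<Y_\sigma(w)$. Either the template decides this comparison, or $\sigma(v^+)<\sigma(w^+)$ and the inductive hypothesis applies. In both cases $Y_f(v)<Y_f(w)$, as required.
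\end{proof}

\section{A character formula indexed by maximal chains}\label{sec:F}

\begin{defn}\label{def:word}
Let $C$ be a maximal chain of $\Pi_n$. We assign a word to each block occurring in $C$. The singleton $\{a\}$ has the word $a$. If step $j$ of $C$ merges $A$ and $B$, where $\min A<\min B$, then
\[
w(A\cup B)=w(A)\,\bar j\,w(B).
\]
Put $w(C)=w([n])$. For $j\in[n-1]$, let $\lambda_j$ be the letter following $\bar j$ in $w(C)$. For $a\in[n]$, let $\mu_a=j$ if $a$ is followed by $\bar j$, and let $\mu_a=n$ if $a$ is the last letter. Set $\lambda(C)=\lambda_1\cdots\lambda_{n-1}$ and $\mu(C)=\mu_1\cdots\mu_n$.
\end{defn}

Thus $\lambda_j=\max(\min A,\min B)$, which is a familiar EL-labeling of $\Pi_n$ \cite{Bj}. The chains with $\Des\lambda(C)=S$ index the homology facets of the induced shelling of the rank-selected subposet.

Order the letters by $1<2<\cdots<\bar1<\bar2<\cdots$. An \emph{alternating word} is a word $a_1\bar s_1a_2\cdots\bar s_{n-1}a_n$, with repetitions allowed. Cut such a word at all occurrences of its largest barred letter, and repeat in each piece. This identifies alternating words with colored leveled trees in which the children of each vertex are ordered from left to right. Unbarred letters are colors, and barred letters are levels.

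We regard an alternating word as a filling of the template consisting of $2n-1$ blanks followed by $\infty$. In its standardization we write $\bar j$ for $n+j$, so that the result is again alternating. We compare two leaves by comparing the suffixes that start at them. The word is \emph{sorted} if, at every internal vertex, the leftmost leaves of the children increase from left to right. In a sorted word the leftmost leaf of each subtree is its smallest leaf.

\begin{lem}\label{lem:sortedunique}
Every isomorphism class of colored leveled trees is represented by exactly one sorted word.
\end{lem}

\begin{proof}
Consider a vertex of level $s$ whose children have words $w_1,\dots,w_k$. Let $Z_j$ be the suffix starting at the first letter of $w_j$. Then $Z_j=w_j\,\bar s\,Z_{j+1}$ for $j<k$, while in $Z_k$ the word $w_k$ is followed by a letter larger than $\bar s$. All letters of the $w_j$ are smaller than $\bar s$.

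If $w_j\ne w_{j+1}$, it follows that $Z_j$ and $Z_{j+1}$ compare as $w_j\infty$ and $w_{j+1}\infty$ do. If $w_j=w_{j+1}$ and $j+1=k$, then $Z_j<Z_{j+1}$. If $w_j=w_{j+1}$ and $j+1<k$, then $Z_j$ and $Z_{j+1}$ compare as $Z_{j+1}$ and $Z_{j+2}$ do. Hence $Z_1<\dots<Z_k$ if and only if $w_1\infty\le\dots\le w_k\infty$. Working up from the leaves, exactly one word in each isomorphism class meets this condition at every vertex.
\end{proof}

\begin{lem}\label{lem:sortedstd}
An alternating word is sorted if and only if its standardization is sorted.
\end{lem}

\begin{proof}
Standardization preserves the order of the leaves and all strict inequalities between levels. It therefore replaces each vertex with $k$ children by a binary tree on those $k$ children. Let $\ell_1,\dots,\ell_k$ be their leftmost leaves. The $k-1$ equal barred letters separating the children are standardized in the order of the leaves $\ell_2,\dots,\ell_k$ that follow them.

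If $\ell_1<\dots<\ell_k$, then the binary tree attaches the children one at a time from left to right. Its vertices compare $\ell_1$ with each $\ell_j$, so they meet the sorting condition.

Conversely, suppose the standardization is sorted, and let $\ell_j$ be the largest of $\ell_2,\dots,\ell_k$. The right subtree of the top vertex of the binary tree begins with $\ell_j$ and contains $\ell_k$. Since its leftmost leaf is its smallest, $j=k$. Repeating the argument in the left subtree gives $\ell_2<\dots<\ell_k$. Finally, $\ell_1$ is smaller than all of these because it is leftmost.
\end{proof}

\begin{thm}\label{thm:F}
For every $S\subseteq[n-2]$,
\[
\ch\beta_S(\Pi_n)=\sum_{C}F_{n,\Des\mu(C)},
\]
where $C$ ranges over the maximal chains of $\Pi_n$ with $\Des\lambda(C)=S$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:sortedunique}, the right side of Lemma~\ref{lem:master} is the generating function for sorted words. The sorted words using each of $1,\dots,n,\bar1,\dots,\overline{n-1}$ once are exactly the words $w(C)$. By Lemma~\ref{lem:sortedstd}, the sorted words are the alternating words that standardize to some $w(C)$.

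Apply Lemma~\ref{lem:std} to $w(C)$. The descents among its unbarred letters are those of $\mu(C)$, and the descents among its barred letters are those of $\lambda(C)$. The inequality between the entries replacing $n$ and $\bar1$ is automatically strict. So the alternating words standardizing to $w(C)$ have generating function
\[
F_{n,\Des\mu(C)}(x)\,F_{n-1,\Des\lambda(C)}(t).
\]
Sum over $C$ and compare coefficients of $F_{n-1,S}(t)$.
\end{proof}

\begin{ex}
For $n=4$ and $S=\{2\}$ there are six chains:
\[
\begin{array}{c|cccccc}
w(C)&1\bar13\bar32\bar24&1\bar32\bar13\bar24&1\bar13\bar24\bar32&1\bar12\bar24\bar33&1\bar12\bar33\bar24&1\bar24\bar32\bar13\\ \hline
\mu(C)&1234&3124&1423&1243&1324&2143
\end{array}
\]
The first contributes $s_{(4)}$, the next three contribute $s_{(3,1)}$, and the last two contribute $s_{(2,2)}$.
\end{ex}

\begin{rk}
If $S=[n-2]$, then $\lambda_j=n+1-j$, and the unbarred letters $a_1\cdots a_n$ of $w(C)$ form an arbitrary permutation with $a_1=1$. For the cycle $\pi=(a_1\ \cdots\ a_n)$ we have $\mu_a=n+1-\pi(a)$. So Theorem~\ref{thm:F} enumerates $n$-cycles by ascent set. This is the image under $\omega$ of the expansion of the Lie character in \cite{GR}.
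\end{rk}

\begin{cor}\label{cor:hooks}
Among the maximal chains $C$ with $\Des\lambda(C)=S$:
\begin{enumerate}
\item those with $\Des\mu(C)=[j]$ count the multiplicity of $\cS^{(n-j,1^j)}$ in $\beta_S(\Pi_n)$;
\item those with $\Des\mu(C)\subseteq D$ count the dimension of the space of invariants of $\fS_{d_1}\times\dots\times\fS_{d_l}$ in $\beta_S(\Pi_n)$, where $d$ is the composition of $n$ with proper partial sums $D$.
\end{enumerate}
\end{cor}

\begin{proof}
There is just one standard tableau of size $n$ with descent set $[j]$, and it has shape $(n-j,1^j)$. This gives (1). The dimension in (2) is the coefficient of $M_{n,D}$ in $\ch\beta_S(\Pi_n)$.
\end{proof}

The cases $D=\emptyset$ and $D=\{n-1\}$ describe the refinements of $E_{n-1}$ and $E_n$ in \cite[Question 2.6]{Su16}. The first can be stated without reference to chains.

\begin{cor}\label{cor:Euler}
The multiplicity $b_S(n)$ is the number of permutations $a_1\cdots a_n$ of $[n]$ with $a_n=n$ such that:
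\begin{enumerate}
\item for each $j<n$, the longest factor $a_pa_{p+1}\cdots a_j$ with maximum $a_j$ has $a_p<a_{j+1}$;
\item $S$ is the set of $c\in[n-2]$ for which the letter after $c$ exceeds the letter after $c+1$.
\end{enumerate}
\end{cor}

\begin{proof}
The permutation $\mu(C)$ is the identity exactly when $w(C)=a_1\bar a_1a_2\bar a_2\cdots a_n$ with $a_n=n$. In such a word, the two children of the vertex $\bar a_j$ have leftmost leaves $a_p$ and $a_{j+1}$. So (1) says that the word is sorted, and (2) says that $\Des\lambda(C)=S$.
\end{proof}

For $n=5$, the $E_4=5$ permutations satisfying (1) are $12345$, $13245$, $12435$, $13425$ and $14235$. Their sets $S$ are $\emptyset$, $\{2\}$, $\{3\}$, $\{2,3\}$ and $\{1,3\}$, in agreement with Example~\ref{ex:five}.

\section{The ribbon decomposition of $\beta_S(\Pi_n)$}\label{sec:ribbon}

We now standardize only the levels, so that the sum over colorings remains a symmetric function. This requires a different choice of representatives. As in the construction of Hall bases of free Lie algebras \cite{Re}, we resolve each vertex into binary vertices with the larger subtrees first.

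\subsection{Construction of ribbon trees and their modules}

A \emph{signed tree} $\tau$ is a plane binary tree with a sign $+$ or $-$ at each internal vertex. Let $|\tau|$ be its number of leaves, and let $\bullet$ be the tree with one leaf. An internal vertex $v$ has a left child $\lc v$ and a right child $\rc v$. We write $\tau_v$ for the signed tree rooted at a vertex $v$, considered up to isomorphism of signed plane trees. Fix once and for all a total order $\prec$ on signed trees in which trees with more leaves come first.

\begin{defn}\label{def:ribbontree}
An internal vertex $v$ of a signed tree has \emph{type I} if $\tau_{\lc v}=\tau_{\rc v}$, and we then set $\tw v=\lc v$. It has \emph{type II} if $\lc v$ is internal and $\tau_{\rc\lc v}=\tau_{\rc v}$, and we then set $\tw v=\rc\lc v$. Counting leaves shows that these cases are exclusive. In either case we call $v$ \emph{linked}, and we call $\tw v$ the \emph{twin} of $\rc v$.

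A \emph{ribbon tree} is a signed tree in which $\tau_{\lc v}\preceq\tau_{\rc v}$ for every internal vertex $v$, and every negative vertex is linked.
\end{defn}

A run of consecutive twins will carry a ribbon Specht module, whose shape is recorded by the signs.

\begin{defn}\label{def:module}
Let $\tau\ne\bullet$ be a ribbon tree with root $v_1$, and put $v_{j+1}=\lc v_j$. Let $q$ be minimal such that $v_q$ does not have type II.
\begin{itemize}
\item If $v_q$ is not linked, the \emph{top family} of $\tau$ is $(\rc v_q,\dots,\rc v_1)$, and the \emph{stem} is $\rho=\tau_{\lc v_q}$.
\item If $v_q$ has type I, the top family is $(\lc v_q,\rc v_q,\dots,\rc v_1)$, and the stem $\rho$ is empty.
\end{itemize}
Write the top family as $(c_1,\dots,c_k)$. All the trees $\tau_{c_j}$ equal one ribbon tree $\theta$. Let $D$ be the set of $j\in[k-1]$ for which the parent of $c_{j+1}$ is negative. Starting from the trivial modules of $\fS_0$ and $\fS_1$ for the empty tree and $\bullet$, define
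\[
\cS^\tau=\Ind_{\fS_{|\rho|}\times\fS_k[\fS_{|\theta|}]}^{\fS_{|\tau|}}\left(\cS^\rho\otimes\cS^{k,D}[\cS^\theta]\right).
\]
Its characteristic $r_\tau=\ch\cS^\tau$ satisfies $r_\tau=r_\rho\cdot r_{k,D}[r_\theta]$.
\end{defn}

For a coloring $y$ of the leaves of $\tau$, let $y[v]$ be the word of colors below $v$, read from left to right. Call $y$ \emph{compatible} with $\tau$ if each linked vertex $v$ is negative exactly when $y[\tw v]>y[\rc v]$.

\begin{lem}\label{lem:colorings}
The generating function for the compatible colorings of $\tau$ is $r_\tau(x)$.
\end{lem}

\begin{proof}
We use induction on $|\tau|$, with the notation of Definition~\ref{def:module}. The linked vertices outside the stem and the trees $\tau_{c_j}$ are the parents of $c_2,\dots,c_k$, and the twin of $c_{j+1}$ is $c_j$. So a compatible coloring consists of a compatible coloring of $\rho$ and a sequence of $k$ compatible colorings of $\theta$ with descent set $D$. The generating function is $r_\rho\cdot r_{k,D}[r_\theta]$.
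\end{proof}

\subsection{Semistandard fillings}

A \emph{filling} $f$ of $\tau$ assigns a positive integer to each internal vertex. Let $f[v]$ be the empty word if $v$ is a leaf, and let $f[v]=f[\lc v]\,f(v)\,f[\rc v]$ otherwise. We say that $f$ is \emph{ordered} at a linked vertex $v$ if $f[\tw v]\le f[\rc v]$, with strict inequality when $v$ is negative.

\begin{defn}\label{def:semistandard}
A filling $f$ of a ribbon tree is \emph{semistandard} if the following hold at every internal vertex $v$.
\begin{enumerate}
\item[(S1)] If $\rc v$ is internal, then $f(\rc v)<f(v)$.
\item[(S2)] If $\lc v$ is internal, then $f(\lc v)\le f(v)$. Equality is allowed only if $\tau_{\rc\lc v}\prec\tau_{\rc v}$, or if $v$ has type II and $f$ is ordered at $v$.
\item[(S3)] If $v$ has type I, then $f$ is ordered at $v$.
\end{enumerate}
A \emph{standard ribbon tree} with $n$ leaves is a pair $(\tau,\sigma)$, where $\tau$ is a ribbon tree with $|\tau|=n$ and $\sigma$ is a semistandard filling using each of $1,\dots,n-1$ once.
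\end{defn}

By (S3), a vertex with two leaf children must be positive. Apart from this, a bijective filling is semistandard exactly when it increases toward the root and, at each type I vertex with internal children, the first letter of $\sigma[\lc v]$ is smaller than that of $\sigma[\rc v]$.

\begin{prop}\label{prop:bijection}
Consider triples $(\tau,f,y)$ consisting of a ribbon tree, a semistandard filling and a compatible coloring. Contracting all edges between internal vertices with equal entries gives a bijection from these triples to the isomorphism classes of colored leveled trees $U$. Moreover, $t^U=\prod_vt_{f(v)}$.
\end{prop}

\begin{proof}
Order the triples totally: compare the trees by $\prec$, then the words of entries, and then the words of colors.

Take a triple whose root has entry $s$. By (S1) and (S2), the vertices with entry $s$ form a path of left edges from the root. Hence the triple has the form
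\begin{equation}\label{eq:comb}
(\cdots((c_1,c_2),c_3)\cdots,c_k),\qquad k\ge2,
\end{equation}
where the $c_j$ are triples with all entries smaller than $s$, and the $k-1$ displayed vertices have entry $s$.

Conversely, start with any such sequence $c_1,\dots,c_k$ and form \eqref{eq:comb}. Working upward, there is exactly one way to sign the new vertices so that unlinked vertices are positive and the coloring is compatible. We claim that the result is a valid triple if and only if $c_1\le\dots\le c_k$.

By compatibility, $f$ is ordered at a linked vertex $v$ if and only if
\[
(f[\tw v],y[\tw v])\le(f[\rc v],y[\rc v]).
\]
At the parent $v$ of $c_2$, conditions (S1) and (S2) hold automatically, while $\tau_{\lc v}\preceq\tau_{\rc v}$ and (S3) together say that $c_1\le c_2$. At the parent $v$ of $c_{j+1}$ for $j\ge2$, condition (S1) holds automatically and (S2) says that $c_j\le c_{j+1}$. When this is so, $\tau_{\lc v}$ has more leaves than $c_j$, and hence more than $c_{j+1}$. Thus $\tau_{\lc v}\prec\tau_{\rc v}$, and (S3) is vacuous. This proves the claim.

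So the triples with root entry $s$ correspond to multisets of at least two triples with all entries smaller than $s$. Isomorphism classes of colored leveled trees satisfy the same recursion, and contraction respects it. The result follows by induction on the number of leaves. A vertex with $k$ children corresponds to $k-1$ binary vertices, which gives the formula for $t^U$.
\end{proof}

\subsection{Descent sets and the decomposition}

Next we build a template in which (S1)--(S3) become comparisons of suffixes.

\begin{defn}\label{def:descent}
Let $\tau$ be a ribbon tree. Give its root the \emph{height} $\eta=\infty$. For each linked vertex $v$, set $\eta(\rc v)=\eta(\tw v)+1$ if $v$ is positive, and $\eta(\rc v)=\eta(\tw v)-1$ if $v$ is negative. All other vertices have height $0$. Define
\[
W(v)=\begin{cases}\eta(v)&\text{if $v$ is a leaf},\\ W(\lc v)\ \square_v\ \tau_{\rc v}\ W(\rc v)\ \eta(v)&\text{otherwise}.\end{cases}
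\]
Here $\square_v$ is a blank, and each signed tree and each height is a single fixed letter. Signed trees are ordered by $\prec$ and precede the heights, which have their usual order.

The word $W(\mathrm{root})$ is a template whose blanks are the internal vertices of $\tau$. For a standard ribbon tree, $\Des(\tau,\sigma)$ is the descent set of $\sigma$ in this template. That is, $j$ is a descent if the word following the entry $j$ is larger than the word following the entry $j+1$.
\end{defn}

\begin{ex}
We underline finite heights to distinguish them from entries. Let $\theta$ be the positive tree with two leaves. Join two copies of $\theta$ at a root with sign $\pm$. There is one standard filling, and its word is
\[
\ul0\ \ 1\ {\bullet}\ \ul1\ \ul0\ \ 3\ \theta\ \ul0\ \ 2\ {\bullet}\ \ul1\ \ul{\pm1}\ \infty .
\]
Since $\theta\prec\bullet$, the entry $2$ is a descent. The entry $1$ is a descent exactly when the root is negative. So the positive root gives $r_\tau=h_2[h_2]$ with descent set $\{2\}$, and the negative root gives $r_\tau=e_2[h_2]$ with descent set $\{1,2\}$.

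If instead every right child in $\tau$ is a leaf, then the top family consists of all $n$ leaves and $r_\tau=r_{n,D}$. There is a standard filling exactly when $1\notin D$. It is unique, and its descent set is $\{j-1:j\in D\}$. These trees give the first term in each row of Example~\ref{ex:five}.
\end{ex}

\begin{lem}\label{lem:ssstd}
A filling $f$ of a ribbon tree is semistandard if and only if $\std(f)$ is semistandard.
\end{lem}

\begin{proof}
It suffices to show that (S1)--(S3) depend only on the order of the suffixes $Z_f(v)$. Apart from its last letter, $W(v)$ depends only on $\tau_v$. So for a linked vertex $v$, the words $W(\tw v)$ and $W(\rc v)$ differ only in their last letters. By the choice of heights,
\begin{equation}\label{eq:ordered}
\text{$f$ is ordered at $v$}\iff W(\tw v)<W(\rc v)\text{ after filling by $f$}.
\end{equation}

Suppose $\rc v$ is internal. Then $Z_f(\rc v)$ begins with $f(\rc v)\,\tau_{\rc\rc v}$, and $Z_f(v)$ begins with $f(v)\,\tau_{\rc v}$. Since $\tau_{\rc v}\prec\tau_{\rc\rc v}$, condition (S1) is equivalent to $Z_f(\rc v)<Z_f(v)$.

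Suppose $\lc v$ is internal. Then $Z_f(\lc v)$ and $Z_f(v)$ begin with the filled words
\[
f(\lc v)\ \tau_{\rc\lc v}\ W(\rc\lc v)\qquad\text{and}\qquad f(v)\ \tau_{\rc v}\ W(\rc v).
\]
By \eqref{eq:ordered}, condition (S2) is equivalent to $Z_f(\lc v)<Z_f(v)$.

Finally, suppose $v$ has type I. If its children are leaves, then (S3) does not involve $f$. Otherwise let $a$ and $b$ be the first blanks of $W(\lc v)$ and $W(\rc v)$. By \eqref{eq:ordered}, condition (S3) is equivalent to $Z_f(a)<Z_f(b)$.
\end{proof}

\begin{thm}\label{thm:ribbon}
For every $S\subseteq[n-2]$ there is an isomorphism of $\fS_n$-modules
\[
\beta_S(\Pi_n)\cong\bigoplus_{(\tau,\sigma)}\cS^\tau,
\]
where $(\tau,\sigma)$ ranges over the standard ribbon trees with $n$ leaves and $\Des(\tau,\sigma)=S$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:master}, Proposition~\ref{prop:bijection} and Lemma~\ref{lem:colorings} give
\[
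\sum_S\ch\beta_S(\Pi_n)(x)\,F_{n-1,S}(t)=\sum_{|\tau|=n}r_\tau(x)\sum_{f\text{ semistandard}}\ \prod_vt_{f(v)} .
\]
By Lemmas~\ref{lem:ssstd} and~\ref{lem:std}, the inner sum equals $\sum_\sigma F_{n-1,\Des(\tau,\sigma)}(t)$, taken over those $\sigma$ for which $(\tau,\sigma)$ is standard. Comparing coefficients of $F_{n-1,S}(t)$ shows that the two modules have the same character.
\end{proof}

\subsection{The decomposition for large $n$}

For fixed $S$ and large $n$, only the last row of one ribbon in each summand depends on $n$. This gives an explicit form for the stable representations studied in \cite{HS}.

\begin{cor}\label{cor:stable}
Let $S\neq\emptyset$ and $k=\max S$. For all $n\ge2k+2$,
\[
\ch\beta_S(\Pi_n)=\sum_{(\tau,\sigma)}r_\rho\cdot r_{n-|\rho|,D}.
\]
The sum is over the standard ribbon trees with $2k+2$ leaves and descent set $S$, and $\rho$ and $D$ are obtained from $\tau$ as in Definition~\ref{def:module}.
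\end{cor}

\begin{proof}
Let $(\tau,\sigma)$ have $n\ge2k+2$ leaves and descent set $S$. By Lemma~\ref{lem:std}, the filling $f=\min(\sigma,k+1)$ standardizes to $\sigma$, so it is semistandard. Thus the entries $k+1,\dots,n-1$ of $\sigma$ lie on a path as in \eqref{eq:comb}. The $n-k$ subtrees hanging from this path weakly decrease in size, and at most $k$ of them have internal vertices. So the last $n-2k$ of them are leaves, and these are right children. By (S2) for $f$, the parents of all but possibly the first of these leaves are positive. In particular the top family consists of leaves, and the filled template ends with
\[
(n-2)\ {\bullet}\ \ul{\eta}\ \ul0\ \ (n-1)\ {\bullet}\ \ul{\eta+1}\ \infty
\]
for some integer $\eta$.

Add a positive root with entry $n$, left subtree $\tau$, and a leaf as its right child. This replaces $\infty$ by $\ul0\ n\ {\bullet}\ \ul{\eta+2}\ \infty$. Whether $j\le n-3$ is a descent is decided by the letters up to and including the entry $n-1$, and neither $n-2$ nor $n-1$ is a descent. So the descent set is unchanged. By the first paragraph, applied with $n+1$ in place of $n$, every standard ribbon tree with $n+1$ leaves and descent set $S$ arises uniquely in this way. The operation adds a leaf to the top family and preserves $\rho$ and $D$.
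\end{proof}

\section{Vanishing of the multiplicity of the trivial representation}\label{sec:trivial}

The \emph{initial run} of $S$ is the largest $i\ge0$ such that $[i]\subseteq S$. For a symmetric function $g$, let $\Res_u(g)$ be the virtual polynomial $GL_u(\CC)$-module with character $g(x_1,\dots,x_u)$, restricted to the group $\fS_u$ of permutation matrices. Let $I_u(g)$ be the multiplicity of the trivial representation in $\Res_u(g)$. The map $I_u$ is linear, and it is nonnegative on Schur positive functions.

\subsection{Rank sets with $\max S\le2i+1$}

The first lemma uses the Whitney homology method of \cite{Su94}. Its case $m=1$ is \cite[Proposition 4.9]{Su94}, and a similar reduction underlies \cite[Section 3]{HH}.

\begin{lem}\label{lem:reduce}
Let $S$ have initial run $i$, and suppose that $m=i+1<\max S$. Put $K=\{s-m:s\in S,\ s>m\}$. Then
\[
b_S(n)+b_{S\cup\{m\}}(n)=\langle\ch\beta_K(\Pi_{n-m}),\,e_mh_{n-2m}\rangle,
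\]
where the right side is zero if $n<2m$.
\end{lem}

\begin{proof}
By \eqref{eq:alphabeta}, we have $\beta_S+\beta_{S\cup\{m\}}=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\alpha_{T\cup\{m\}}$. Split each chain at its element $y$ of rank $m$, and apply \eqref{eq:alphabeta} to the two intervals. This gives
\[
\beta_S(\Pi_n)\oplus\beta_{S\cup\{m\}}(\Pi_n)\cong\bigoplus_{\rank y=m}\tilde H_{m-2}(\hat0,y)\otimes\beta_K([y,\hat1]).
\]
The subgroup $\prod_{B\in y}\fS_B$ acts trivially on $[y,\hat1]\cong\Pi_{n-m}$. As a module for this subgroup, $\tilde H_{m-2}(\hat0,y)$ is the tensor product of the top homologies of the lattices $\Pi_{|B|}$, by the product formula for poset homology \cite[Section 5.1]{Wa}. By Theorem~\ref{thm:Hanlon} it has no invariants if some $|B|\ge3$.

So only the orbit with $m$ blocks of size two and $n-2m$ singletons contributes. For such $y$ the interval $[\hat0,y]$ is Boolean. The stabilizer of $y$ acts on both intervals through $\fS_m\times\fS_{n-2m}$, and it acts on $\tilde H_{m-2}(\hat0,y)$ by the sign of $\fS_m$. Frobenius reciprocity gives the formula.
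\end{proof}

For an $\fS_N$-module $V$ and $m\le N$, let $V^{(m)}$ be the subspace on which $\fS_m$ acts by the sign character. It is a module for the group $\fS_{N-m}$ that permutes the remaining letters.

\begin{prop}\label{prop:sign}
Let $\emptyset\ne K\subseteq[N-2]$ and $k=\max K$. Then $\beta_K(\Pi_N)^{(m)}=0$ for $m>k+1$, and
\[
\beta_K(\Pi_N)^{(k+1)}\cong\Res_{N-k-1}(r_{k,[k]\setminus K}).
\]
\end{prop}

\begin{proof}
Let $m\ge k+1$, put $u=N-m$, and call the letters $1,\dots,m$ red. For $T\subseteq K$, the space $\alpha_T(\Pi_N)^{(m)}$ is spanned by the antisymmetrizations of chains under $\fS_m$. A chain gives zero if two red leaves of its tree have the same parent. The tree has at most $k+1$ internal vertices, with equality only if $k\in T$ and all internal vertices other than the root are binary. Hence $\alpha_T(\Pi_N)^{(m)}=0$ unless $m=k+1$ and $k\in T$.

In that case write $T=\{k_1<\dots<k_l\}$ and $d_j=k_j-k_{j-1}$, with $k_0=0$. In a contributing chain, every internal vertex has exactly one red leaf child. So before the final step, each nonsingleton block grows from one nonred letter by absorbing red letters, at most one at each step. Let $A_j$ be the set of nonred letters whose blocks grow at step $j$. The $A_j$ are arbitrary sets of nonred letters with $|A_j|=d_j$, and the chains with given $A_1,\dots,A_l$ form one free $\fS_m$-orbit.

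List the elements of $A_1$, then those of $A_2$, and so on. Represent the orbit by the chain that attaches the red letters $1,\dots,k$ in this order. Reordering one $A_j$ multiplies the antisymmetrized chain by the sign of the reordering. Therefore
\[
\alpha_T(\Pi_N)^{(k+1)}\cong\Lambda^{d_1}\CC^u\otimes\dots\otimes\Lambda^{d_l}\CC^u=\Res_u(e_{d_1}\cdots e_{d_l}).
\]
By \eqref{eq:alphabeta} and \eqref{eq:ribbonh}, the alternating sum over $T$ is $\Res_u(\omega r_{k,K\setminus\{k\}})$, as claimed.
\end{proof}

\begin{thm}\label{thm:boundary}
Let $\emptyset\ne S\subseteq[n-2]$ have initial run $i$.
\begin{enumerate}
\item If $\max S\le2i$, then $b_S(n)=0$.
\item If $\max S=2i+1$, then $b_S(n)=I_{n-2i-2}(r_{i,D})$, where
\[
D=\{j\in[i-1]:i+1+j\notin S\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
The case $S=[i]$ is Theorem~\ref{thm:Hanlon}. Otherwise apply Lemma~\ref{lem:reduce}, with $m=i+1$. In case (1) we have $m>\max K+1$, so its right side vanishes by Proposition~\ref{prop:sign}. In case (2) we have $\max K=i$, so its right side is $I_{n-2m}(r_{i,D})$. Moreover $b_{S\cup\{m\}}(n)=0$ by (1).
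\end{proof}

\subsection{Rank sets with $\max S\ge\binom{i+2}2$}

Here we use one of the ribbon cycles of Hersh and Sundaram \cite[Section 5]{HS}, chosen so that its average over $\fS_n$ is nonzero.

\begin{thm}\label{thm:positive}
Let $\emptyset\ne S\subseteq[n-2]$ have initial run $i$. If $\binom{i+2}2\le\max S\le n-i-1$, then $b_S(n)>0$.
\end{thm}

\begin{proof}
Put $m=i+1$ and $k=\max S$. By hypothesis, the complete graph on $[n]$ contains vertex-disjoint paths $P_1,\dots,P_m$ with distinct positive lengths adding up to $k$. Orient each path. List their edges as $\epsilon_1,\dots,\epsilon_k$, starting with the $m$ initial edges and continuing with the remaining edges of each path in order. If $m\ge2$, let $\epsilon_{k+1}$ join the initial vertices of $P_1$ and $P_2$. If $m=1$, let $\epsilon_{k+1}$ extend $P_1$ to a new vertex, which exists since $k\le n-2$.

Let $Q\le\fS_{k+1}$ be generated by the transpositions $(j,j+1)$ with $j\in S$. For $\pi\in Q$, let $y^\pi_j\in\Pi_n$ be the partition into components of the forest with edges $\epsilon_{\pi(1)},\dots,\epsilon_{\pi(j)}$. Let $C^\pi=(y_j^\pi)_{j\in S}$. We omit the superscript when $\pi$ is the identity. The sum
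\[
z=\sum_{\pi\in Q}\sgn(\pi)\,C^\pi
\]
is a cycle, because the terms for $\pi$ and $\pi\circ(j,j+1)$ cancel when rank $j$ is deleted.

We claim that $C^\pi=gC$ with $g\in\fS_n$ forces $\pi$ to be the identity. For $j\notin S$ we have $\pi([j])=[j]$, so $y^\pi_j=y_j$. In particular $\pi([m])=[m]$, and $y_j^\pi$ has the same block sizes as $y_j$ for every $j$.

If $m=1$, then each $y_j^\pi$ with $j\geq1$ has just one nonsingleton block, and it contains $\epsilon_1$. So the edges used form an initial segment of the extended path at every step, and $\pi$ is the identity.

Now let $m\ge2$. For $m\le j\le k$, the partition $y^\pi_j$ has exactly $m$ nonsingleton blocks. Adding $\epsilon_{k+1}$ after step $m$ lowers this number, so $\pi(k+1)=k+1$. Hence $g$ fixes $y_k$. As the paths have different lengths, $g$ preserves the vertex set of each path. It follows that $y_j^\pi$ and $y_j$ use the same number of edges from each path, for every $j\le k$. So $\epsilon_{\pi(j)}$ and $\epsilon_j$ lie on the same path, which gives $\pi(j)=j$ for $j\le m$. For $m\le j\le k$, the $m$ nonsingleton blocks of $y_j^\pi$ are those containing the initial edges. Thus the edges used on each path form an initial segment, and $\pi$ is the identity.

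By the claim, the coefficients of $z$ on the orbit of $C$ add up to $1$. Therefore $\sum_{g\in\fS_n}gz$ is a nonzero invariant cycle.
\end{proof}

\begin{rk}
The bound in Theorem~\ref{thm:boundary}(1) is sharp, since for $i\ge1$ the set $[2i+1]\setminus\{i+1\}$ has multiplicity $I_{n-2i-2}(h_i)>0$. Both bounds in Theorem~\ref{thm:positive} are sharp as well. Indeed, Sundaram showed that $b_{[i]\cup\{k\}}(n)=0$ unless $\binom{i+2}2\le k\le n-i-1$ \cite[Theorem 4.3 and Remark 4.10.1]{Su94}. Theorem~\ref{thm:positive} also shows that, for each $i$, only finitely many sets with initial run $i$ have $b_S(n)=0$ for large $n$.
\end{rk}

\subsection{Deciding positivity is NP-complete}

For $a\in\NN^p$, let $N_b(a)$ be the number of $b$-element subsets of $\NN^p$ with sum $a$. Let $\delta_p(b)$ be the least value of $\sum_{v\in X}|v|$ over all $b$-element subsets $X$ of $\NN^p$.

\begin{lem}\label{lem:packing}
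Let $a\in\NN^p$ have positive entries. If $u\ge b\ge p+1$ and $|a|\le\delta_p(b)$, then
\[
I_u\big(r_{(1^{b-1},\,a_1+1,\,a_2,\dots,a_p)}\big)=N_b(a).
\]
\end{lem}

\begin{proof}
First let $b$, $p$ and $a\in\NN^p$ be arbitrary. The module
\[
\Res_u(e_bh_a)=\Lambda^b\CC^u\otimes\Sym^{a_1}\CC^u\otimes\dots\otimes\Sym^{a_p}\CC^u
\]
has a monomial basis, which $\fS_u$ permutes up to sign. A basis element is indexed by a $b$-element set $B\subseteq[u]$ together with exponent vectors $v_1,\dots,v_u\in\NN^p$ adding up to $a$. Its orbit contributes one invariant if the $v_j$ with $j\in B$ are distinct, and none otherwise. Hence
\begin{equation}\label{eq:toosmall}
I_u(e_bh_a)=0\qquad\text{whenever }|a|<\delta_p(b).
\end{equation}

Now impose the hypotheses of the lemma. In a contributing orbit, the $v_j$ with $j\notin B$ must be zero. So $I_u(e_bh_a)=N_b(a)$. Since $b\ge p+1$, every set attaining $\delta_p(b)$ contains all $p$ unit vectors. Therefore $\delta_{p'}(b)>\delta_p(b)$ for $1\le p'<p$, and by \eqref{eq:toosmall} the proper coarsenings of $a$ contribute nothing in \eqref{eq:ribbonh}. This shows that $I_u(e_br_a)=N_b(a)$.

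By \eqref{eq:ribbonproduct},
\[
e_br_a=r_{(1^b,\,a_1,\dots,a_p)}+r_{(1^{b-1},\,a_1+1,\,a_2,\dots,a_p)} .
\]
Again by \eqref{eq:ribbonproduct}, the first ribbon on the right is a summand of $e_{b+1}h_{a_1-1}h_{a_2}\cdots h_{a_p}$. As $|a|-1<\delta_p(b+1)$, it has no invariants by \eqref{eq:toosmall}. The lemma follows.
\end{proof}

The use of a weight vector in the next proof is due to Deza, Levin, Meesum and Onn \cite{DLMO}, who applied it to degree sequences of hypergraphs. Related arguments give the NP-hardness of positivity for Kronecker and plethysm coefficients \cite{IMW,FI}.

\begin{thm}\label{thm:NP}
Given $S\subseteq[n-2]$ as a binary string of length $n-2$, deciding whether $b_S(n)>0$ is NP-complete. This remains true under the restrictions $n=4\max S$ and $\max S=2i+1$, where $i$ is the initial run of $S$.
\end{thm}

\begin{proof}
A permutation as in Corollary~\ref{cor:Euler} certifies positivity, so the problem is in NP.

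We reduce from the NP-complete problem \textsc{3-Partition} \cite{GJ}. An instance consists of $p=3q$ positive integers $z_1,\dots,z_p$ with sum $qM$. It asks whether $[p]$ can be partitioned into triples on each of which the $z_j$ add up to $M$. Put $w_j=3z_j-M$ and $\mathbf1=(1,\dots,1)$, so that $w\cdot\mathbf1=0$. Define
\begin{gather*}
E=\{v\in\NN^p:|v|\le2\},\qquad E^+=\{v\in\NN^p:|v|=3,\ w\cdot v>0\},\\
b=|E|+|E^+|+q,\qquad a=\mathbf1+\sum_{v\in E\cup E^+}v .
\end{gather*}
Every $b$-element set $X\subseteq\NN^p$ satisfies
\[
\sum_{v\in X}(|v|-3)\ge\sum_{v\in E}(|v|-3)=|a|-3b,
\]
with equality exactly when $X\supseteq E$ and $|v|=3$ for all $v\in X\setminus E$. In particular $|a|\le\delta_p(b)$.

Suppose $X$ has sum $a$. Then equality holds above, and $\sum_{v\in X\setminus E}w\cdot v=\sum_{v\in E^+}w\cdot v$. The right side is the largest total weight of any set of vectors with $|v|=3$. So $X$ contains $E^+$, and its remaining $q$ vectors have $w\cdot v=0$. These vectors add up to $\mathbf1$, so they are the indicator vectors of the triples in a solution. Conversely, every solution gives such a set $X$. Thus $N_b(a)$ is the number of solutions.

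Finally, write the ribbon in Lemma~\ref{lem:packing} as $r_{i,D}$, where $i=b+|a|=O(p^3)$. Put
\[
S=[2i+1]\setminus\{i+1+j:j\in D\cup\{0\}\},\qquad n=8i+4 .
\]
These data are computable in polynomial time, and $n-2i-2\ge b\ge p+1$. By Theorem~\ref{thm:boundary}(2) and Lemma~\ref{lem:packing}, we have $b_S(n)=N_b(a)$.
\end{proof}

The value $n=4\max S$ lies in the stable range of \cite{HS}. So the theorem applies to the stable multiplicity of the trivial representation, as a function of $S$ alone.

\section{Irreducible multiplicities and plethysm}\label{sec:plethysm}

By Theorem~\ref{thm:ribbon}, decomposing $\beta_S(\Pi_n)$ into irreducibles requires only products and plethysms of Schur positive functions. No positive rule is known for plethysm in general, even for $e_q[h_d]$. We finish by showing that a positive rule for all multiplicities in $\beta_S(\Pi_n)$ would have to include one for $e_q[h_d]$.

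\begin{prop}\label{prop:plethysm}
Let $q\ge1$ and $d\ge2$, and let $\nu$ be a partition of $qd$ with at most $p$ parts. Put
\[
b=\binom{p+d-1}{p}+q,\qquad c=\binom{p+d-1}{p+1},\qquad\kappa=\nu+(c^p),\qquad n=|\kappa|+b,
\]
where partitions are added part by part. Then the multiplicity of $\cS^{\kappa+(1^b)}$ in $\beta_{\{n-b\}}(\Pi_n)$ is $\langle e_q[h_d],s_\nu\rangle$.
\end{prop}

\begin{proof}
The module $V=\alpha_{\{n-b\}}(\Pi_n)$ differs from $\beta_{\{n-b\}}(\Pi_n)$ only by a trivial summand. It is a quotient of the permutation module on ordered set partitions with $b$ blocks, so its constituents have at most $b$ rows. By Pieri's rule, the required multiplicity is that of $\cS^\kappa$ in $V^{(b)}$.

A partition survives antisymmetrization by $\fS_b$ exactly when the letters $1,\dots,b$ lie in different blocks. The other letters are distributed arbitrarily among these $b$ blocks. So $\ch V^{(b)}$ is the part of degree $|\kappa|$ in $e_b[1+h_1+h_2+\cdots]$.

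We may compute the coefficient of $s_\kappa$ in $p$ variables, where this plethysm is the sum of all products of $b$ distinct monomials. There are $b-q$ monomials of degree less than $d$, and their product is $(x_1\cdots x_p)^c$. A product of total degree $|\kappa|=pc+qd$ must use all of them, together with $q$ monomials of degree $d$. Hence the part of degree $|\kappa|$ is $(x_1\cdots x_p)^c\,e_q[h_d]$. The coefficient of $s_\kappa$ in it is $\langle e_q[h_d],s_\nu\rangle$.
\end{proof}

\end{document}
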